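\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hhat}{\widehat{h}}

\title[Heights and integral points for Drinfeld modules]{Heights and integral points for Drinfeld modules without linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghioca and Tucker expressed the canonical height on a Drinfeld module through averages over torsion points, and deduced an analog of Siegel's theorem on integral points. Their argument rests on Bosser's lower bound for linear forms in Drinfeld logarithms. We give short, self-contained proofs of both results, based on linear algebra over the subfields of $p^k$-th powers of a function field.
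\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Siegel's theorem of 1929 (\cite{Siegel}) implies that the projective line over a number field has only finitely many $S$-integral points once three points are deleted. The proof is a descent. Dividing by a large integer in a finitely generated group lowers heights by a large factor, and this produces approximations to an algebraic number that are too good to exist. In characteristic $p$ the last step breaks down, because Liouville's inequality cannot be improved in general (\cite{Mahler}). The conclusion fails too: Frobenius turns one nonconstant solution of $x+y=1$ in $S$-units into infinitely many.

Ghioca and Tucker (\cite[Theorem 1.1]{GT}) found that finiteness nevertheless holds for Drinfeld modules of generic characteristic.

\begin{theorem}\label{integral}
Let $\phi$ be a Drinfeld module over a finite extension $K$ of $\Fq(t)$, let $\beta\in K$ be a nontorsion point, and let $S$ be a finite set of places of $K$. Then $\phi_Q(\beta)$ is $S$-integral for $0$ for only finitely many $Q\in\Fq[t]$.
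\end{theorem}

They deduced this from a formula for canonical heights, stated below as Theorem~\ref{height}. The difficulty in that formula is to show that $\phi_Q(\beta)$ is never extremely close to $0$. At the infinite places they use analytic uniformization, successive minima of the period lattice, and Bosser's theorem on linear forms in logarithms (\cite{Bosser}). The finite places need a separate argument. The later work on finitely generated submodules by Ghioca and Tucker (\cite{GT2}) and by Coccia and Ghioca (\cite{CG}) also goes through linear forms in logarithms.

We prove Theorems~\ref{integral} and~\ref{height} in full, using only the basic properties of function fields and heights recalled in Section~\ref{notation}. The two proofs are independent of each other.

The proof of Theorem~\ref{integral} is a pigeonhole argument and uses no heights. Its plan is due to Carney, Hindes, and Tucker (\cite{CHT}), who treat orbits of a non-isotrivial rational map, following Silverman (\cite{Silverman}). They pull back the target point until four preimages have nonconstant cross ratio, and then quote a finiteness theorem of Wang (\cite{Wang}) and Voloch (see \cite[Theorem 4.1]{CHT}). To find the four points they use results of Baker and of Favre and Rivera-Letelier on bad reduction and Berkovich dynamics. For a Drinfeld module, the single identity \eqref{ratio} replaces that theory. We also prove the required finiteness statement in a few lines (Lemma~\ref{units}). The idea of sorting solutions modulo $p$-th powers is familiar from work on unit equations such as \cite{Voloch-units}.

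For Theorem~\ref{height} we return to Siegel's descent. It requires an approximation exponent for the roots of a polynomial $f$ that is negligible compared with $\deg f$. The exponent of Osgood and Voloch (\cite{Voloch-approx}), applied to dynamics by Hindes (\cite{Hindes}), is about $(\deg f)/2$ and does not suffice. Our main observation, Proposition~\ref{approx}, is that for approximations taken from a finitely generated ring, the exponent is at most \emph{the number of constants in the splitting field of $f$}. We do not know of an earlier source for this bound. The number of constants stays bounded along the descent, and the theorem follows at all places at once.

Section~\ref{notation} fixes notation and Section~\ref{main} contains the proofs. A reader interested only in Theorem~\ref{integral} can go directly from Section~\ref{notation} to Lemma~\ref{units}. In Section~\ref{further} we show that the same arguments give Conjectures 5.1 and 5.5 of \cite{GT}, and we explain what Bosser's theorem provides that our method does not.

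\section{Notation}\label{notation}

\subsection{Drinfeld modules}
Let $q$ be a power of the prime $p$, let $A=\Fq[t]$, and let $K$ be a finite extension of $\Fq(t)$, possibly inseparable. A Drinfeld module of rank $d\ge1$ is an $\Fq$-algebra homomorphism $Q\mapsto\phi_Q$ from $A$ to the ring of $\Fq$-linear polynomials over $K$ under composition, with
\[
\phi_t(X)=tX+a_1X^q+\dots+a_dX^{q^d},\qquad a_d\ne0.
\]
For $Q\neq0$, the polynomial $\phi_Q$ has degree $q^{d\deg Q}$ and derivative $Q$, so it is separable. We write $\phi[Q]$ for its set of roots in $\bK$ and $\ell_Q$ for its leading coefficient. Thus
\begin{equation}\label{leading}
\ell_Q\in\Fq^*\cdot a_d^{(q^{d\deg Q}-1)/(q^d-1)}.
\end{equation}
A point $\beta\in\bK$ is \emph{nontorsion} if $Q\mapsto\phi_Q(\beta)$ is injective. A \emph{$\phi$-submodule} is an additive group stable under every $\phi_Q$.

\subsection{Valuations and heights}
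The letter $L$ always denotes a finite extension of $K$, and $M_L$ is its set of places. Absolute values are normalized in the usual way, so that the product formula holds and $|x|_v=\prod_{w\mid v}|x|_w$ for $x\in K$ and $v\in M_K$. We also fix an extension of each $|\cdot|_v$ to $\bK$. Put $\log^+s=\log\max(s,1)$. The Weil height
\[
h(x)=\sum_{w\in M_L}\log^+|x|_w\qquad(x\in L)
\]
does not depend on $L$, is invariant under conjugation over $K$, and satisfies $h(1/x)=h(x)$. The local and global canonical heights (\cite{Denis, Poonen}) are
\[
\hhat_w(x)=\lim_{n\to\infty}\frac{\log^+|\phi_{t^n}(x)|_w}{q^{dn}},\qquad
\hhat(x)=\lim_{n\to\infty}\frac{h(\phi_{t^n}(x))}{q^{dn}}=\sum_{w\in M_L}\hhat_w(x).
\]
The last sum has only finitely many nonzero terms.

\subsection{Constants and powers}
A \emph{constant} is an element algebraic over $\F_p$. The constants of $L$ form a finite field $\F_L$, and every other element of $L$ has a pole. The letter $r$ always denotes a power of $p$, and $L^r$ is the subfield of $r$-th powers in $L$. We have
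\begin{equation}\label{powers}
[L:L^r]=r\qquad\text{and}\qquad\bigcap_r L^r=\F_L.
\end{equation}
The first equality holds because $[L^r:\F_p(t^r)]=[L:\F_p(t)]$. The second holds because the order of a given pole is not divisible by large $r$.

\subsection{Integrality}
Let $S\subset M_K$ be finite and let $x,\alpha\in K$. Then $x$ is \emph{$S$-integral for $\alpha$} if, at each $v\notin S$, we have $|x-\alpha|_v\ge1$ when $|\alpha|_v\le1$, and $|x|_v\le1$ when $|\alpha|_v>1$. For $\alpha=0$ this says that $|x|_v\ge1$ for all $v\notin S$.

For a finite set $T\subset M_L$, an element $x\in L$ is a \emph{$T$-integer} if $|x|_w\le1$ for all $w\notin T$, and a \emph{$T$-unit} if $|x|_w=1$ for all $w\notin T$. The group of $T$-units is finitely generated, since the valuations at $T$ map it to $\mathbb{Z}^T$ with kernel $\F_L^*$.

\section{Proofs of main theorems}\label{main}

We first prove the height formula. Its two parts are Corollary 3.13 and Theorem 3.1 of \cite{GT}.

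\begin{theorem}\label{height}
Let $\beta\in\bK$ be a nontorsion point.
\begin{enumerate}
\item[(a)] If $\beta\in L$ and $w\in M_L$, then
\[
\hhat_w(\beta)=\lim_{\deg Q\to\infty}\frac{\log|\phi_Q(\beta)|_w}{q^{d\deg Q}}.
\]
\item[(b)] If $F\in K[Z]$ is irreducible and $F(\beta)=0$, then
\[
(\deg F)\,\hhat(\beta)=\sum_{v\in M_K}\lim_{\deg Q\to\infty}\frac{1}{q^{d\deg Q}}\sum_{\phi_Q(y)=0}\log|F(y)|_v.
\]
\end{enumerate}
\end{theorem}

We will use the coordinate functions of $L$ as a vector space over $L^r$. These are a variant of the Cartier operators, which have been applied to other approximation problems, for instance in \cite{BB}. They increase neither distances nor heights by much.

\begin{lemma}\label{linear}
Let $\lambda:L\to L^r$ be an $L^r$-linear map.
\begin{enumerate}
\item[(i)] For each $w\in M_L$ there is $C_w>0$ such that $|\lambda(x)|_w\le C_w|x|_w$ for all $x\in L$.
\item[(ii)] If $\cO\subset L$ is a finitely generated ring, then $h(\lambda(y))\le h(y)+O(1)$ for $y\in\cO$.
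\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi\in L$ be a uniformizer at $w$. In a sum $x=\sum_{j=0}^{r-1}x_j\pi^j$ with $x_j\in L^r$, the nonzero terms have distinct valuations modulo $r$, so $|x|_w=\max_j|x_j\pi^j|_w$. In particular $1,\pi,\dots,\pi^{r-1}$ are linearly independent over $L^r$, and by \eqref{powers} every $x\in L$ is such a sum. Take $C_w=1+\max_j|\lambda(\pi^j)/\pi^j|_w$.

(ii) As a module over its subring of $r$-th powers, $\cO$ is spanned by finitely many monomials $\mu_1,\dots,\mu_s$ in its generators. Hence $\lambda(\cO)\subset\sum_j\cO\lambda(\mu_j)$, and all elements of $\lambda(\cO)$ are integral outside one finite set of places. Apply (i) at the places of this set.
\end{proof}

The next result takes the place of linear forms in logarithms. Its proof moves all roots of $f$ into the constant field by a linear map, and then applies Liouville's inequality to the constants.

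\begin{proposition}\label{approx}
Let $f\in L[X]$ be a nonconstant polynomial whose roots are distinct and lie in $L$. Let $\cO\subset L$ be a finitely generated ring and let $T\subset M_L$ be finite. Then, for $y\in\cO$ with $f(y)\ne0$,
\[
\sum_{w\in T}\log^+|1/f(y)|_w\le(\#\F_L)\,h(y)+O(1),
\]
where the implied constant does not depend on $y$.
\end{proposition}

\begin{proof}
We first find $r$ and a basis of $L$ over $L^r$ in which every root of $f$ has constant coordinates. (This is a classical fact from the theory of Wronskians; compare \cite{GV}.) Among the sets of roots of $f$ that are linearly independent over $L^r$ for some $r$, choose a maximal one $B$, and fix such an $r$. For every power $r'\ge r$ of $p$, the set $B$ is independent over $L^{r'}\subset L^r$, so by maximality each root is an $L^{r'}$-linear combination of $B$. The coefficients are unique over $L^r$, so they do not depend on $r'$. By \eqref{powers} they lie in $\F_L$. Now extend $B$ to a basis of $L$ over $L^r$.

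Only finitely many $y$ have all their coordinates in $\F_L$, and we may discard them. For any other $y$, choose one of the $r$ coordinate functions $\lambda$ such that $u=\lambda(y)$ is nonconstant. Let $w\in T$ and let $\theta$ be a root of $f$ nearest to $y$ at $w$. Every other root $\theta'$ satisfies $|y-\theta'|_w\ge|\theta-\theta'|_w>0$. Together with Lemma~\ref{linear}(i), this gives
\[
|f(y)|_w\gg|y-\theta|_w\gg|u-\lambda(\theta)|_w,
\]
with implied constants independent of $y$. Since $\lambda(\theta)\in\F_L$, we obtain
\[
\sum_{w\in T}\log^+|1/f(y)|_w\le\sum_{c\in\F_L}\sum_{w\in T}\log^+|1/(u-c)|_w+O(1).
\]
Each inner sum is at most $h(1/(u-c))=h(u-c)=h(u)$, and $h(u)\le h(y)+O(1)$ by Lemma~\ref{linear}(ii).
\end{proof}

Next we bound the number of constants in division fields. For torsion points this is a well-known consequence of analytic uniformization (see \cite[Chapter 4]{Goss}). We give a direct proof.

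\begin{lemma}\label{constants}
Let $\Gamma\subset K$ be a finitely generated $\phi$-submodule. The subfield of $\bK$ generated over $K$ by $\bigcup_{m\ge0}\phi_{t^m}^{-1}(\Gamma)$ contains only finitely many constants.
\end{lemma}

\begin{proof}
Let $K_\infty$ be the completion of $K$ at a place where $|t|>1$, and embed $\bK$ in $\overline{K_\infty}$. The constants of a finite extension $E$ of $K_\infty$ inject into its finite residue field. So it suffices to find one such $E$ containing every $\phi_{t^m}^{-1}(\Gamma)$.

Write $\phi_t(X)=tX+g(X)$. As $g$ has no linear term, there is a closed disc $D\subset\overline{K_\infty}$ of positive radius about $0$ on which $|g(z)|\le|z|$. If $E/K_\infty$ is finite and $x\in D\cap E$, then $z\mapsto(x-g(z))/t$ is a contraction of $D\cap E$, because $g$ is additive. Its fixed point satisfies $\phi_t(z)=x$. Repeating this, we get
\begin{equation}\label{divisible}
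D\cap E\subset\phi_{t^m}(E)\qquad\text{for all }m\ge0.
\end{equation}

Every $b\in\bK$ has a preimage in $D$ under some $\phi_{t^k}$. Indeed, if $b\ne0$, the reciprocals of the roots of $\phi_{t^k}(X)-b$ add up to $t^k/b$, so some root has absolute value at most $|b|/|t|^k$. Let $E$ be generated over $K_\infty$ by one such preimage for each element of $\phi[t]$ and for each of finitely many generators of $\Gamma$. Since $\phi_{t^m}(E)$ is a $\phi$-submodule, \eqref{divisible} shows that it contains $\phi[t]$ and $\Gamma$. Taking preimages under $\phi_{t^m}$, we find that for all $m\ge0$
\[
\phi[t^{m+1}]\subset E+\phi[t^m]\qquad\text{and}\qquad\phi_{t^m}^{-1}(\Gamma)\subset E+\phi[t^m].
\]
The first inclusion gives $\phi[t^m]\subset E$ by induction, and the second then gives $\phi_{t^m}^{-1}(\Gamma)\subset E$.
\end{proof}

We can now carry out the descent.

\begin{proof}[Proof of Theorem~\ref{height}]
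(a) Replacing $K$ by $L$, we may assume that $\beta\in K$, and we write $v$ for the given place. We use the decomposition $\log|x|_v=\log^+|x|_v-\log^+|1/x|_v$.

The point $\phi_Q(\beta)$ is an $\Fq$-linear combination of the $\phi_{t^n}(\beta)$ with $n\le\deg Q$. If the sequence $|\phi_{t^n}(\beta)|_v$ is bounded, then so is $|\phi_Q(\beta)|_v$. If it is unbounded, then it is eventually strictly increasing, because $|\phi_t(x)|_v>|x|_v$ for large $|x|_v$. Then $|\phi_Q(\beta)|_v=|\phi_{t^{\deg Q}}(\beta)|_v$ for large $\deg Q$. In both cases $q^{-d\deg Q}\log^+|\phi_Q(\beta)|_v\to\hhat_v(\beta)$. It remains to show that
\begin{equation}\label{small}
\lim_{\deg Q\to\infty}\frac{\log^+|1/\phi_Q(\beta)|_v}{q^{d\deg Q}}=0.
\end{equation}

All the points $\phi_P(\beta)$ with $P\in A$ lie in the ring $\cO=\Fq[t,a_1,\dots,a_d,\beta]$. For $v'\in M_K$, let $H_{v'}$ be the largest $v'$-adic absolute value of $1,t,a_1,\dots,a_d,\beta$. Induction gives $|\phi_{t^n}(\beta)|_{v'}\le H_{v'}^{2q^{dn}-1}$. So, with $C=2\sum_{v'}\log H_{v'}$,
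\begin{equation}\label{growth}
h(\phi_P(\beta))\le Cq^{d\deg P}\qquad\text{for all nonzero }P\in A.
\end{equation}
Let $N$ be the number of constants in the field of Lemma~\ref{constants}, where $\Gamma$ is the submodule generated by $\beta$.

Fix $m\ge1$. For $\deg Q\ge m$, write $Q=t^mP+R$ with $\deg R<m$. Then
\[
\phi_Q(\beta)=f_R(\phi_P(\beta)),\qquad\text{where } f_R(X)=\phi_{t^m}(X)+\phi_R(\beta).
\]
There are finitely many polynomials $f_R$. Each is separable, and its splitting field over $K$ has at most $N$ constants. Apply Proposition~\ref{approx} in that field, with $T$ the set of places above $v$. Since $\phi_Q(\beta)\ne0$, we obtain from \eqref{growth} that
\[
\log^+|1/\phi_Q(\beta)|_v\le N\,h(\phi_P(\beta))+O(1)\le NCq^{d(\deg Q-m)}+O(1),
\]
where the implied constant depends on $m$ but not on $Q$. Hence the upper limit of the quotient in \eqref{small} is at most $NCq^{-dm}$. As $N$ and $C$ do not depend on $m$, this proves \eqref{small}.

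(b) Write $F=c\prod_{i=1}^n(Z-\beta_i)$ over its splitting field $L$, with repeated roots allowed. Each $\beta_i$ is conjugate to $\beta$, so it is nontorsion and $\hhat(\beta_i)=\hhat(\beta)$. We have
\[
\prod_{\phi_Q(y)=0}F(y)=\pm\,c^{\,q^{d\deg Q}}\,\ell_Q^{-n}\prod_{i=1}^n\phi_Q(\beta_i).
\]
The last product lies in $K$, so its absolute value at $v$ is the product of its absolute values at the places $w\mid v$ of $L$. By (a) and \eqref{leading}, the limit indexed by $v$ in (b) therefore exists and equals
\[
\log|c|_v-\frac{n\log|a_d|_v}{q^d-1}+\sum_{i=1}^n\sum_{w\mid v}\hhat_w(\beta_i).
\]
Summing over $v$ and applying the product formula to $c$ and $a_d$ leaves $\sum_i\hhat(\beta_i)=n\,\hhat(\beta)$.
\end{proof}

We turn to Theorem~\ref{integral}, whose proof uses none of the preceding results of this section. The following lemma is the four-point case of the finiteness theorem of Wang and Voloch.

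\begin{lemma}\label{units}
Let $U\subset L^*$ be a finitely generated group, and let $\xi,\eta\in L^*$ have nonconstant ratio. Then there are only finitely many $z$ such that $z$, $z-\xi$, and $z-\eta$ all lie in $U$.
\end{lemma}

\begin{proof}
By \eqref{powers} we can choose $r$ with $\eta/\xi\notin L^r$. Suppose that there are infinitely many $z$. Since $U$ is finite modulo $r$-th powers, two of them, $z\ne z'$, satisfy
\[
\frac{z'-\zeta}{z-\zeta}\in L^r\qquad\text{for each }\zeta\in\{0,\xi,\eta\}.
\]
Now $L^r$ is a field. Subtracting $1$ and inverting shows that it contains $u_\zeta=(z-\zeta)/(z'-z)$. So it contains $(u_0-u_\eta)/(u_0-u_\xi)=\eta/\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
We first find two nonzero points of $\phi[t^2]$ with nonconstant ratio. Choose a nonzero $\xi_0\in\phi[t]$ and a point $\eta$ with $\phi_t(\eta)=\xi_0$. Factoring $\phi_t$ gives
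\begin{equation}\label{ratio}
\frac1t=\frac{\eta}{\xi_0}\prod_{0\ne\xi\in\phi[t]}\Bigl(1-\frac{\eta}{\xi}\Bigr).
\end{equation}
Since $t$ is nonconstant, $\eta/\xi$ is nonconstant for some nonzero $\xi\in\phi[t]$. Fix such a $\xi$.

Write $Q=t^2P+R$ with $\deg R<2$. There are finitely many $R$, so we may fix one. Let $L$ be the splitting field over $K$ of $f(X)=\phi_{t^2}(X)+\phi_R(\beta)$, and let $\theta$ be a root of $f$. The roots of $f$ are the points $\theta+\zeta$ with $\zeta\in\phi[t^2]$, so $\phi[t^2]\subset L$. With $y=\phi_P(\beta)$ and $z=y-\theta$, we have
\begin{equation}\label{factor}
\phi_Q(\beta)=f(y)=\ell_{t^2}\prod_{\zeta\in\phi[t^2]}(z-\zeta).
\end{equation}
Choose a finite set $T\subset M_L$ containing the places above $S$, such that $\beta$, $\theta$, the coefficients of $\phi_t$, and the points of $\phi[t^2]$ are $T$-integers. Then every factor on the right of \eqref{factor} is a $T$-integer, whatever $P$ is.

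If $\phi_Q(\beta)$ is $S$-integral for $0$, the product has absolute value at least $1$ at each $w\notin T$, so every factor is a $T$-unit. In particular $z$, $z-\xi$, and $z-\eta$ are $T$-units. By Lemma~\ref{units} there are finitely many such $z$. Since $\beta$ is nontorsion, $z$ determines $P$.
\end{proof}

\section{Further directions}\label{further}

The point $0$ plays no special role in our arguments, and they give Conjectures 5.5 and 5.1 of \cite{GT} with no further work. As described in \cite[Section 5]{GT}, the first of these was treated in \cite{GT2} assuming that $K$ has one infinite place and that Bosser's bound has an analog at finite places. The restriction on infinite places was removed in \cite{CG}. We need neither assumption.

\begin{theorem}\label{general}
Let $\alpha\in K$.
\begin{enumerate}
\item[(i)] For any finite $S\subset M_K$, a finitely generated $\phi$-submodule $\Gamma\subset K$ contains only finitely many points that are $S$-integral for $\alpha$.
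\item[(ii)] Theorem~\ref{height}(b) remains true when the inner sum runs over the solutions of $\phi_Q(y)=\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The group $\Gamma/\phi_{t^2}(\Gamma)$ is finite, so it suffices to consider points $x=\phi_{t^2}(y)+\rho$ with $y\in\Gamma$ and $\rho\in\Gamma$ fixed. In the proof of Theorem~\ref{integral}, take $f(X)=\phi_{t^2}(X)+\rho-\alpha$, and choose $T$ so that $\alpha$ and the generators of $\Gamma$ are also $T$-integers. If $x$ is $S$-integral for $\alpha$, then $|f(y)|_w=|x-\alpha|_w\ge1$ for $w\notin T$. As before, Lemma~\ref{units} leaves finitely many $y$.

(ii) At most one $Q$ satisfies $\phi_Q(\beta)=\alpha$. In the proof of Theorem~\ref{height}(a), let $\Gamma$ be generated by $\alpha$ and $\beta$, and replace $f_R$ by $f_R-\alpha$. This gives \eqref{small} with $\phi_Q(\beta)-\alpha$ in place of $\phi_Q(\beta)$. Since $\log^+|x-\alpha|_v=\log^+|x|_v+O(1)$, part (a) holds with the same replacement. The computation in part (b) now applies, because $\prod_{\phi_Q(y)=\alpha}(\beta_i-y)=(\phi_Q(\beta_i)-\alpha)/\ell_Q$.
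\end{proof}

Mahler's example (\cite{Mahler}) shows that the factor $\#\F_L$ in Proposition~\ref{approx} cannot be lowered in general.

\begin{example}
Let $K=\Fq(t)$ and $f(X)=X^q-X+1/t$. If $\theta$ is a root of $f$, the splitting field is $\Fq(\theta)$, which has $q$ constants. The points $y=\sum_{i=0}^kt^{-q^i}$ of $\Fq[1/t]$ satisfy $f(y)=t^{-q^{k+1}}$. Hence $\log^+|1/f(y)|_v=q\,h(y)$ at the infinite place $v$ of $K$.
\end{example}

Finally, our proof of \eqref{small} gives no rate of convergence. The method of \cite{GT} bounds the numerator by $O(\deg Q\log\deg Q)$. That sharper estimate is not needed for Theorems~\ref{integral} and~\ref{height}, but it is used for the analog of Schinzel's theorem in \cite[Theorem 4.1]{GT}, which we have not reproved. To obtain a rate from our argument, one would have to bound the error term of Proposition~\ref{approx} for the polynomials $f_R$ in terms of $m$.

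\end{document}
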